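\documentclass[a4paper,UKenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath}

\title{A Short Proof that Abstract Safety is EXPSPACE-Complete}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Regular languages}
\keywords{Regular model checking, inductive invariants, complexity}

\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\AS}{\textsc{AbstractSafety}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\TM}{\mathcal{M}}
\newcommand{\reach}{\mathit{Reach}}
\newcommand{\preach}{\mathit{PReach}}
\newcommand{\Ind}{\mathit{Ind}}
\newcommand{\half}{\mathit{half}}
\newcommand{\vt}[2]{\big[{{#1}\atop{#2}}\big]}

\begin{document}
\maketitle

\begin{abstract}
Regular transition systems describe infinite-state systems by finite automata and transducers. A regular abstraction framework equips such a system with a language of constraints, and the abstract safety problem asks whether the inductive constraints suffice to prove the system safe. In a CONCUR 2024 paper, Czerner, Esparza, Krasotin and Welzel-Mohr show that this problem is \EXPSPACE-complete. Their lower bound simulates a Turing machine, addresses its tape by residues modulo primes, and establishes inductive invariants for the simulation.

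We give a short proof that needs no simulation. The transitions of our system only disqualify constraints, so that the inductive constraints are the words rejected by an NFA of our choice. The lower bound then follows by the classical method of locating an error in a purported computation. It holds for length-preserving systems and a three-state interpretation, and even for one fixed abstraction framework.
\end{abstract}

\section{Introduction}

In a regular transition system (RTS), configurations are words and a finite transducer describes the transitions. Whether such a system can reach an unsafe configuration is undecidable. Esparza, Raskin and Welzel-Mohr~\cite{ERW25} therefore overapproximate reachability by means of all inductive invariants of a prescribed form. Czerner, Esparza, Krasotin and Welzel-Mohr~\cite{CEKW24} develop this approach into \emph{regular abstraction frameworks}. Here the candidate invariants are named by words, called \emph{constraints}, and a transducer, the \emph{interpretation}, says which configurations satisfy which constraints. The problem \AS\ asks whether every initial configuration is separated from every unsafe one by some inductive constraint.

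The main theorem of~\cite{CEKW24} states that \AS\ is \EXPSPACE-complete. The difficult half is the lower bound, for which the authors build an RTS that writes down the run of an exponentially space-bounded Turing machine. To find corresponding tape cells, the RTS chooses residues modulo the first $n$ primes and relies on the Chinese remainder theorem. It has three kinds of transitions. Its constraints have two components, one for the machine and one for the addressing mechanism, and a case analysis shows that together they are inductive.

Our contribution is a proof without a simulation, without number theory, and with an inductiveness argument of a few lines. It has two steps.
\begin{enumerate}
\item Let $E$ be a language whose \emph{complement} has a small NFA, and let $\pi$ be a letter-to-letter map. We let a constraint $A$ forbid the words $A$ and $\pi(A)$, and we add a transition from an initial configuration to every word outside $E$. Then $A$ is inductive exactly if $A\in E$, and so the abstraction rules out the words of $\pi(E)$ (Lemma~\ref{lem:filter}).
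\item We take for $E$ the faulty runs of a Turing machine, annotated with a \emph{ruler} that points to the fault, and we let $\pi$ erase the ruler. The ruler measures the distance $2^n$ by discarding every second position $n$ times, and each round is checked by a three-state DFA (Lemmas~\ref{lem:ruler} and~\ref{lem:cert}).
\end{enumerate}
The proof starts directly from Turing machines. As in~\cite{CEKW24}, the instances are length-preserving. In addition, our interpretation has only three states, and a block encoding makes the whole framework independent of the input (Corollary~\ref{cor:fixed}).

\subparagraph*{Related work.}
The theorem is due to~\cite{CEKW24}, and we know of no other proof of its lower bound. Later work of Esparza and Krasotin~\cite{EK25} uses it as a starting point for reductions. Our proof of the upper bound is that of~\cite{ERW25,CEKW24}, and is included for completeness.

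The first step above has a precursor in the \PSPACE-hardness proof for the separability problem in~\cite{CEKW24}. That proof also reads a constraint as a configuration and uses transitions only to restrict the inductive constraints.

The ideas of the second step are classical. Describing the words that are not computations by their local errors goes back to Meyer and Stockmeyer~\cite{MS72}. Related \EXPSPACE\ lower bounds are known for regular expressions with intersection~\cite{Furer80} and for products of automata~\cite{Rabinovich97,HKV02}. Our rulers are a variant of the well-known ruler sequence, or ``abacaba'' word. Haase and Pi\'orkowski~\cite{HP26} use such words to prove that emptiness of the universal projection of a regular relation is \EXPSPACE-complete, a problem with a similar quantifier structure to ours. We use none of these results as a black box. What is new is Lemma~\ref{lem:filter}, which makes the classical method directly applicable to \AS.

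\section{Preliminaries and regular abstraction frameworks}

\subparagraph*{Words and automata.}
We write $[i,j]$ for $\{i,\ldots,j\}$, which is empty if $i>j$. The positions of a word $w$ are $1,\ldots,|w|$, its $i$-th letter is $w(i)$, and $w[i,j]:=w(i)\cdots w(j)$. All DFAs are complete.

\subparagraph*{Convolutions and transducers.}
The \emph{convolution} $\vt{u}{v}$ is the two-track word that carries $u$ and $v$, the shorter one being filled up on the right with a padding symbol. A \emph{transducer} is an NFA reading such words, and it recognises the relation of all pairs whose convolution it accepts. Such relations are called \emph{regular}. A transducer is \emph{deterministic} if it is a DFA. A relation is \emph{length-preserving} if it only relates words of equal length. We write $R(X)$ for the image of a word or set $X$ under a relation $R$.

\subparagraph*{Systems and frameworks.}
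An RTS consists of a set $\Sigma^*$ of \emph{configurations} and a regular \emph{transition relation} $\Delta\subseteq\Sigma^*\times\Sigma^*$, whose reflexive and transitive closure we call $\reach$. A \emph{regular abstraction framework} for these configurations consists of a set $\Gamma^*$ of \emph{constraints} and a regular \emph{interpretation} $\V\subseteq\Gamma^*\times\Sigma^*$.\footnote{In~\cite{CEKW24} the constraints may form any regular subset of $\Gamma^*$. This makes no difference: the remaining words have an empty interpretation and do not affect $\preach$.} A configuration $c$ \emph{satisfies} a constraint $A$ if $c\in\V(A)$.

\begin{definition}[\cite{CEKW24}]
The set of \emph{inductive} constraints and the \emph{potential reachability} relation are
\begin{align*}
\Ind&:=\{A\in\Gamma^*\mid\Delta(\V(A))\subseteq\V(A)\},\\
\preach&:=\{(c,c')\mid\text{every $A\in\Ind$ satisfied by $c$ is satisfied by $c'$}\}.
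\end{align*}
\end{definition}

\subparagraph*{The abstract safety problem.}
Since $\reach\subseteq\preach$, a positive answer to the following problem, \AS, proves that the system is safe.

\medskip\noindent
\begin{tabular}{@{}lp{0.85\textwidth}@{}}
Given: & a transducer for $\Delta$, a deterministic transducer for $\V$, and NFAs for a set $C_I\subseteq\Sigma^*$ of initial and a set $C_U\subseteq\Sigma^*$ of unsafe configurations.\\[1mm]
Decide: & is $\preach(C_I)\cap C_U$ empty?
\end{tabular}

\section{\AS\ is in EXPSPACE}

We use two standard constructions on automata with at most three tracks, both of which take polynomial time. Conjunction is a product construction, restricted to correctly padded words. Existential quantification erases a track and drops any trailing letters that consist only of padding.

\begin{theorem}[\cite{ERW25,CEKW24}]\label{thm:upper}
\AS\ is in \EXPSPACE.
\end{theorem}
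\begin{proof}
By definition,
\begin{align*}
A\notin\Ind&\iff\exists c,c'\colon (A,c)\in\V\wedge(A,c')\notin\V\wedge(c,c')\in\Delta,\\
(c,c')\notin\preach&\iff\exists A\colon (A,c)\in\V\wedge(A,c')\notin\V\wedge A\in\Ind.
\end{align*}
The transducer for $\V$ is deterministic, so it can be complemented at no cost. The first line thus gives an NFA of polynomial size for the complement of $\Ind$, and hence a DFA of exponential size for $\Ind$. The second line then gives a transducer of exponential size for the complement of $\preach$. It remains to test whether this transducer accepts all convolutions of pairs in $C_I\times C_U$. This is an inclusion between NFAs, which can be decided in space polynomial in their size: guess a counterexample letter by letter, run the subset construction on the fly, and apply Savitch's theorem.
\end{proof}

\section{\AS\ is EXPSPACE-hard}\label{sec:hard}

We first show how to prescribe the set of inductive constraints, and then choose this set according to a Turing machine.

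\subsection{Prescribing the inductive constraints}\label{sec:filter}

Let $\Gamma$ and $\Lambda$ be disjoint alphabets, let $\pi\colon\Gamma\to\Lambda$ be a map, extended to words letter by letter, and let $E\subseteq\Gamma^+$ be regular. With a fresh letter $\top$, define $\Sigma:=\Gamma\cup\Lambda\cup\{\top\}$ and
\begin{align*}
\Delta&:=\{(\top^{|A|},A)\mid A\in\Gamma^*\setminus E\},\\
\V(A)&:=\{c\in\Sigma^{|A|}\mid c(j)\notin\{A(j),\pi(A(j))\}\text{ for some position }j\}.
\end{align*}
Both relations are length-preserving. An NFA for $\Gamma^*\setminus E$ becomes a transducer for $\Delta$ when each label $\gamma$ is replaced by $\vt{\top}{\gamma}$. A deterministic transducer for $\V$ needs three states: two to record whether a suitable position $j$ has occurred, and a rejecting sink for padding symbols.

\begin{lemma}\label{lem:filter}
If $E$ contains a word of length $\ell$, then $\preach(\top^\ell)\cap\Lambda^*=\Lambda^\ell\setminus\pi(E)$.
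\end{lemma}
\begin{proof}
The constraints satisfied by $\top^\ell$ are exactly those of length $\ell$. Let $A$ be one of them. As $\Gamma$ and $\Lambda$ are disjoint,
\[
\Gamma^\ell\setminus\V(A)=\{A\}\qquad\text{and}\qquad\Lambda^\ell\setminus\V(A)=\{\pi(A)\}.
\]
We have $\Delta(\V(A))=\Delta(\top^\ell)=\Gamma^\ell\setminus E$. By the first equation, this set is contained in $\V(A)$ iff $A\in E$. So $\preach(\top^\ell)$ is the intersection of the sets $\V(A)$ with $A\in E\cap\Gamma^\ell$. There is at least one such $A$, so the intersection contains only words of length $\ell$. The second equation now gives the claim.
\end{proof}

\subsection{Certificates for faulty runs}\label{sec:cert}

\subparagraph*{The Turing machine.}
Fix a deterministic one-tape Turing machine $\TM$ that decides an \EXPSPACE-complete language in exponential space. It has states $Q$, initial state $q_0$, accepting state $q_f$, tape alphabet $T$ and blank symbol $B$. On input $x$ it starts on a blank cell followed by $x$, and never moves to the left of this cell. Choose $n\geq2$, given by a polynomial in $|x|$, such that for $m:=2^n$ the word $Bx$ and the whole computation fit into $m-2$ cells.

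We encode a configuration of $\TM$ as a word of length $m-1$ over $\Lambda:=\{\$\}\cup T\cup(Q\times T)$: the separator $\$$ followed by the $m-2$ cells, with the state attached to the scanned cell. Let $\alpha$ be the infinite word that lists the successive configurations on input $x$, repeating the halting one forever. Then $\TM$ accepts $x$ iff $\alpha$ contains a letter of $F:=\{q_f\}\times T$.

The word $\alpha[1,m]$ is the only word of length $m$ in the language $S:=\$\,(q_0,B)\,x\,B^*\,\$$. Further, a letter of $\alpha$ and its two neighbours determine the corresponding letter of the next configuration, which stands $m-1$ positions later. So there is a map $\delta\colon\Lambda^3\to\Lambda$, depending only on $\TM$, with $\alpha(i+m)=\delta(\alpha[i,i+2])$ for all $i\geq1$.

Call $w\in\Lambda^+$ \emph{correct} if it is a prefix of $\alpha$ of length greater than $m$. By induction on the position, $w$ is correct iff
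\begin{description}
\item[(C1)] $|w|>m$ and $w[1,m]\in S$, and
\item[(C2)] $w(i+m)=\delta(w[i,i+2])$ for all $i\in[1,|w|-m]$.
\end{description}

\subparagraph*{Rulers.}
For a set $P$ of positions, let $\half(P)$ consist of its first, third, fifth, \ldots\ elements in increasing order. A word $r\in[0,n+1]^\ell$ defines the sets $P_k(r):=\{j\mid r(j)>k\}$ for $k\in[0,n]$. We call $r$ a \emph{ruler} if it meets the following $n+1$ conditions:
\begin{description}
\item[(R$_0$)] $P_0(r)=[i,\ell]$ for some $i\in[1,\ell]$, called the \emph{origin} of $r$;
\item[(R$_k$)] $P_k(r)=\half(P_{k-1}(r))$, where $k\in[1,n]$.
\end{description}

\begin{example}
For $n=2$, the word $r=0\,0\,3\,1\,2\,1\,3\,1\,2\,1\,3\,1$ is a ruler with origin $3$. It has $P_0(r)=[3,12]$, $P_1(r)=\{3,5,7,9,11\}$ and $P_2(r)=\{3,7,11\}$.
\end{example}

\begin{lemma}\label{lem:ruler}
Let $1\leq i\leq\ell$. There is a ruler of length $\ell$ with origin $i$, and every such ruler $r$ has $P_n(r)=\{i,i+m,i+2m,\ldots\}\cap[1,\ell]$. Each of the conditions (R$_0$), \ldots, (R$_n$) is checked by a DFA with three states.
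\end{lemma}
\begin{proof}
Applying $\half$ to $[i,\ell]$ a total of $k$ times gives $X_k:=\{i+t\,2^k\mid t\geq0\}\cap[1,\ell]$. So $r$ is a ruler with origin $i$ iff $P_k(r)=X_k$ for all $k\in[0,n]$. Since $X_0\supseteq\cdots\supseteq X_n$, we get such a word by letting $r(j)$ be the number of indices $k\in[0,n]$ with $j\in X_k$.

Condition (R$_0$) says that $r\in0^*[1,n+1]^+$. For $k\geq1$, condition (R$_k$) says that, ignoring the letters smaller than $k$, the letters of $r$ are alternately greater than $k$ and equal to $k$, starting with a greater one. In both cases two states and a rejecting sink suffice.
\end{proof}

\subparagraph*{Certificates.}
Let $P$ be a nonempty set of positions of $w\in\Lambda^+$. Let $i$ be its smallest element, and $j$ its second smallest if there is one. We say that $P$ \emph{exposes} $w$ if
\begin{description}
\item[(E1)] $i=1$, and either $j$ does not exist or $w[1,j-1]\notin S$; or
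\item[(E2)] $j$ exists, $j\geq i+3$, and $w(j)\neq\delta(w[i,i+2])$.
\end{description}
Let $\Gamma:=\Lambda\times[0,n+1]$, and let $\pi\colon\Gamma\to\Lambda$ be the projection. A \emph{certificate} for $w$ is a word $\vt{w}{r}\in\Gamma^+$ such that $r$ is a ruler and $P_n(r)$ exposes $w$. Let $E$ be the set of all certificates.

\begin{lemma}\label{lem:cert}
A word $w\in\Lambda^+$ is correct iff $w\notin\pi(E)$. Further, an NFA for $\Gamma^*\setminus E$ can be computed from $x$ in polynomial time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ruler}, every position $i$ of $w$ is the origin of a ruler of length $|w|$. For any such ruler $r$, the smallest element of $P_n(r)$ is $i$, and the second smallest is $j=i+m$, which exists iff $i+m\leq|w|$. Recall that $m\geq4$. So some ruler yields (E1) iff (C1) fails, and some ruler yields (E2) iff (C2) fails. This proves the first claim.

An automaton reading $\vt{w}{r}$ sees the elements of $P_n(r)$, as these are the positions where $r$ has the letter $n+1$. It checks (E1) by running a DFA for $S$ up to the second of them, and (E2) by storing three letters. Hence a DFA of polynomial size checks whether $P_n(r)$ exposes $w$. The set $E$ is the intersection of its language with those of the $n+1$ DFAs of Lemma~\ref{lem:ruler}, run on the second track. Complementing these $n+2$ DFAs and taking their disjoint union gives an NFA for $\Gamma^*\setminus E$.
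\end{proof}

\subsection{The reduction}

\begin{theorem}\label{thm:main}
\AS\ is \EXPSPACE-complete. It is \EXPSPACE-hard even if $\Delta$ and $\V$ are length-preserving and the transducer for $\V$ has three states.
\end{theorem}
\begin{proof}
Membership is Theorem~\ref{thm:upper}. For hardness, given $x$, construct $\Delta$ and $\V$ as in Section~\ref{sec:filter} from the set $E$ of certificates, and let $C_I:=\top^+$ and $C_U:=\Lambda^*F\Lambda^*$. By Lemma~\ref{lem:cert} this takes polynomial time.

No word $B^\ell$ with $\ell\geq1$ is correct, so $E$ contains words of every positive length. By Lemmas~\ref{lem:filter} and~\ref{lem:cert},
\[
\preach(C_I)\cap\Lambda^*=\Lambda^+\setminus\pi(E)=\{\alpha[1,\ell]\mid\ell>m\}.
\]
Thus $\preach(C_I)\cap C_U$ is empty iff $\alpha$ contains no letter of $F$, that is, iff $\TM$ does not accept $x$. As \EXPSPACE\ is closed under complement, the theorem follows.
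\end{proof}

The framework above depends on $x$ only through its alphabets, and this dependence is easy to remove.

\begin{corollary}\label{cor:fixed}
There is a fixed regular abstraction framework, with fixed alphabets and a length-preserving three-state interpretation, for which \AS\ is \EXPSPACE-complete.
\end{corollary}
\begin{proof}
Let $\Gamma':=\Lambda\times\{0,1\}$, with projection $\pi'$ onto $\Lambda$, and let $b:=n+1$. Define injective homomorphisms $h\colon\Gamma^*\to\Gamma'^*$ and $g\colon\Lambda^*\to\Lambda^*$ by $h(a,k):=(a,1)^k(a,0)^{b-k}$ and $g(a):=a^b$. Then $\pi'(h(E))=g(\pi(E))$. The complement of $h(E)$ is the union of $\Gamma'^*\setminus h(\Gamma^*)$ and $h(\Gamma^*\setminus E)$, so an NFA for it can be computed in polynomial time.

Apply the construction of Section~\ref{sec:filter} to $\pi'$ and $h(E)$. Its alphabets and its interpretation depend only on $\TM$. By Lemma~\ref{lem:filter}, for $w\in\Lambda^+$ the word $g(w)$ is potentially reachable from $C_I:=(\top^b)^+$ iff $g(w)\notin g(\pi(E))$, that is, iff $w$ is correct. It remains to take $C_U:=g(\Lambda^*F\Lambda^*)$.
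\end{proof}

\begin{remark}
Each of our constraints is a disjunction of statements ``position $j$ carries the letter $\sigma$'', and so a single clause in the sense of~\cite{ERW25}. When \emph{all} clauses are available as constraints, the problem for length-preserving systems is only \PSPACE-complete~\cite{ERW25}. That result uses closure under disjunction, which our set of clauses lacks.
\end{remark}

\begin{remark}
Our systems never actually reach $C_U$; what is hard is to decide whether the framework can prove this. In the reduction of~\cite{CEKW24}, by contrast, the system really is unsafe when the machine accepts. The theorem does not require this, but Appendix~\ref{app:exact} shows that it also follows quickly from Lemma~\ref{lem:cert}.
\end{remark}

\section{Conclusions}

We have given a short proof that \AS\ is \EXPSPACE-complete, and shown that a single fixed framework already has this complexity. The algorithm of Theorem~\ref{thm:upper} complements an NFA, projects the constraint away, and complements again. Lemma~\ref{lem:filter} makes it perform these three operations on an essentially arbitrary NFA, and this alone accounts for the lower bound. In particular, the problem is hard for systems in which every execution from an initial configuration has at most one step.

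\appendix

\section{A reduction without false alarms}\label{app:exact}

This appendix is not needed for Theorem~\ref{thm:main}. We construct a system that searches for a certificate, and gets stuck when it finds one. The certificate itself then serves as the inductive constraint. Recording in a constraint the round in which each position is discarded is an idea from~\cite{CEKW24}. We keep the notation of Section~\ref{sec:cert}.

\begin{proposition}
From $x$ one can compute in polynomial time a length-preserving instance of \AS\ such that $\reach(C_I)\cap C_U\neq\emptyset$ if $\TM$ accepts $x$, and $\preach(C_I)\cap C_U=\emptyset$ otherwise.
\end{proposition}
\begin{proof}
For $w\in\Lambda^+$, $k\in[0,n]$ and $P\subseteq[1,|w|]$, let $\langle w,k,P\rangle$ be the word over $\Lambda\times[0,n]\times\{0,1\}$ whose tracks are $w$, the constant $k$, and the characteristic word of $P$. The transitions are, for $P\neq\emptyset$,
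\begin{align*}
\langle w,k,P\rangle&\to\langle w,k+1,\half(P)\rangle&&\text{if $k<n$,}\\
\langle w,n,P\rangle&\to\langle w,0,[1+\min P,|w|]\rangle&&\text{if $P$ does not expose $w$.}
\end{align*}
The initial configurations are the words $\langle w,0,[1,|w|]\rangle$ with $w\in\Lambda^*F\Lambda^*$, and the unsafe ones are the words $\langle w,0,\emptyset\rangle$. A constraint $\vt{w}{r}\in\Gamma^+$ is satisfied exactly by the words $\langle w,k,P\rangle$ with $P=P_k(r)$ or $P\not\subseteq P_0(r)$. A deterministic transducer checks this by storing $k$ and two bits. The transducer for the transitions stores $k$ and one bit, and runs the DFA for (E1) and (E2). So the construction takes polynomial time.

Suppose that $\TM$ accepts $x$. Then some $w\in\Lambda^*F\Lambda^*$ is correct, and by Lemma~\ref{lem:cert} it has no certificate. For each $i\in[1,|w|]$, the system therefore moves from $\langle w,0,[i,|w|]\rangle$ to $\langle w,0,[i+1,|w|]\rangle$ in $n+1$ steps. Hence it reaches $\langle w,0,\emptyset\rangle$.

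Suppose that $\TM$ does not accept $x$, and let $c=\langle w,0,[1,|w|]\rangle$ be initial. Then $w$ is not correct, so it has a certificate $A=\vt{w}{r}$. Let $i$ be the origin of $r$. A configuration $\langle w,k,P\rangle$ satisfies $A$ iff (a) $P=P_k(r)$, or (b) $P$ has an element smaller than $i$. So $c$ satisfies $A$, and no unsafe configuration does. It remains to see that $A$ is inductive. Transitions of the first kind preserve (a) because $r$ is a ruler, and (b) because $\half$ keeps the smallest element. A transition of the second kind is disabled in case (a), since $P_n(r)$ exposes $w$. In case (b) it leads to $\langle w,0,[i',|w|]\rangle$ with $i'\leq i$, which satisfies (a) or (b).
\end{proof}

\end{document}
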